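\documentclass[a4paper,USenglish,cleveref,autoref]{lipics-v2021}

\title{Filling Binary Crosses is Easy: A Dichotomy for Crosswords Without Word Reuse}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Filling Binary Crosses is Easy}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of Computation $\rightarrow$ Design and Analysis of Algorithms}
\keywords{Crossword Puzzle, Dichotomy, Delta-Matroid Parity, General Factor}
\nolinenumbers

\newcommand{\CPD}{\textsc{CP-Dec}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\src}{\operatorname{src}}
\newcommand{\var}{\operatorname{var}}

\begin{document}

\maketitle

\begin{abstract}
A fill-in crossword consists of a grid with $n$ slots and a dictionary of $m$ words, each of which may be used once. Gourv\`es, Harutyunyan, Lampis and Melissinos proved that the puzzle is NP-hard on a collection of disjoint crosses when the alphabet has three letters, and asked what happens with two. We show that the binary case is solvable in deterministic polynomial time. Behind this result is a new tractable generalization of perfect matching: given square $0/1$ matrices and a pairing of their rows, choose a diagonal of each matrix so that paired rows receive equal entries. This is a parity problem for delta-matroids which need not be even and may have exponentially many feasible sets.

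We then determine the complexity of the puzzle for every hereditary class of grid graphs and every alphabet size. With at least three letters, it is polynomial if the class has bounded vertex cover number, and NP-hard otherwise. With two letters, it is polynomial if the vertex cover number is bounded after all isolated crosses are discarded, and NP-hard otherwise. The same boundary holds for placing as many words as possible, and when each word comes with its own limit on the number of uses.
\end{abstract}

\section{Introduction}

A fill-in crossword has no clues. The player receives a grid made of horizontal and vertical slots, together with a list of words, and must write a word in every slot so that crossing words agree on their common cell. A word that has been placed is struck off the list. Deciding whether a grid can be completed, a problem called \CPD, is NP-complete. It is problem GP14 of Garey and Johnson \cite{GJ79}, who attribute the result to Lewis and Papadimitriou. Another proof is given in \cite{EHRS12}.

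Gourv\`es, Harutyunyan, Lampis and Melissinos \cite{GHLM21} asked which features of the grid cause this hardness. They studied the \emph{grid graph}, whose vertices are the slots and whose edges are the crossings. They showed that \CPD{} is polynomial when this graph has bounded vertex cover number. They also showed that it is NP-hard on unions of stars with two letters, and on matchings with three letters. Their first open question is the remaining case, a matching with two letters. The journal version \cite{GHLM24} adds some special cases, but to our knowledge the question has stayed open. Their other main lower bounds rest on the Exponential Time Hypothesis and the Unique Games Conjecture. Recent preprints refute the former \cite{OpenAIETH,ClaudeETH,Gaspers26} and prove the latter \cite{OpenAIUGC}. Nothing below depends on either statement.

The open case already contains perfect matching in general graphs: use one cross per edge and one word length per vertex, and supply words that give the letter $1$ to exactly one slot of each length. In general, the letters that the slots of one length can show at their crossings form a delta-matroid, so we face a \emph{delta-matroid parity} problem. Such problems are intractable in the oracle model \cite{JK82}. Polynomial algorithms are known for degree constraints without long gaps \cite{Cor88}, for delta-matroids given by skew-symmetric matrices and their projections \cite{GIM03,KW24}, and for several classes given by lists of tuples \cite{Feder01,FF06}, most generally the even and the efficiently coverable ones \cite{KKR18}. The delta-matroids of crosswords come in none of these forms. They need not be symmetric or even, and listing them takes exponential space.

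\subparagraph*{Our Results}
In Section~\ref{sec:matching} we give a polynomial-time algorithm for this parity problem (Theorem~\ref{thm:network}), and hence for binary crosses (Theorem~\ref{thm:binary}). In Section~\ref{sec:hereditary} we show that crosses are the only new source of tractability. Let $\tau(G)$ be the vertex cover number of $G$. Let $\kappa(G)$ be the vertex cover number of the union of those components of $G$ that have at least three vertices.

\begin{theorem}\label{thm:main}
Let $\G$ be a class of bipartite graphs closed under induced subgraphs, and let $\ell\ge2$. Consider \CPD{} without word reuse, over $\ell$ letters, on grids whose grid graph is in $\G$. The problem is solvable in polynomial time if $\ell=2$ and $\kappa$ is bounded on $\G$, or if $\ell\ge3$ and $\tau$ is bounded on $\G$. In all other cases it is NP-hard.
\end{theorem}

The algorithms also find the maximum number of slots that can be filled. They allow each word its own limit on the number of uses, a variant proposed in \cite{GHLM21}. The dichotomy therefore holds for these versions too.

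Our algorithm solves a relaxed instance and walks toward its solution until it is blocked. We take this idea from Feder and Ford \cite{FF06} and from Kazda, Kolmogorov and Rol\'inek \cite{KKR18}. The new ingredients are a structure theorem (Theorem~\ref{thm:structure}), which shows that polynomially many relaxations suffice, and the construction of these relaxations.

\section{Problem Statement and Preliminaries}\label{sec:prelim}

We follow the model of \cite{GHLM21}. A grid has $n$ slots, each a horizontal or vertical segment of cells, and slots of the same direction are disjoint. The dictionary has $m$ words over an alphabet of size $\ell$. A \emph{filling} writes words of the right length in some of the slots, using each word at most once, so that no cell receives two different letters. \CPD{} asks for a filling of all slots. As in \cite{GHLM21}, the input has size polynomial in $n+m$. Our algorithms allow the dictionary to contain several copies of a word, which models limits on the number of uses. Our hardness proofs use distinct words.

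The grid graph is bipartite, so $\tau$, $\kappa$ and the corresponding covers can be computed in polynomial time. A \emph{cross} is a component with exactly two vertices.

A set of integers has \emph{no long gap} if consecutive elements differ by at most $2$. Besides bipartite matching, we use one algorithm as a black box.

\begin{theorem}[Cornu\'ejols \cite{Cor88}]\label{thm:factor}
Given a graph and, for each vertex, a set of allowed degrees with no long gap, one can find in polynomial time a set of edges that gives every vertex an allowed degree, or decide that none exists.
\end{theorem}

A \emph{gadget} is such a graph with some dangling edges. It \emph{realizes} the set of $0/1$ patterns on the dangling edges that extend to a valid set of edges. A vertex with two edges and allowed set $\{1\}$ negates an edge. Hence a vertex can impose an equation or an inequality on a signed sum of its edges. A vertex with two edges and allowed set $\{0,2\}$ subdivides an edge, so loops and parallel edges cause no difficulty. All our gadgets can be built in polynomial time.

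For $z\in\{0,1\}^S$ and $A\subseteq S$, let $z\oplus A$ be $z$ with the coordinates in $A$ flipped. A nonempty set $M\subseteq\{0,1\}^S$ is a \emph{delta-matroid} if, whenever $z,z'\in M$ differ at $s$, there is a coordinate $s'$ at which they differ, possibly $s'=s$, with $z\oplus\{s,s'\}\in M$. We call this \emph{exchanging from $z$ toward $z'$ at $s$}. We write $\var(M)$ for the set of coordinates on which $M$ is not constant.

\section{When the Grid Graph is a Matching}\label{sec:matching}

The goal of this section is the following theorem. For disjoint crosses we have $\kappa=0$.

\begin{theorem}\label{thm:binary}
Over a binary alphabet, a filling of the maximum number of slots can be found in time $(m+1)^{\kappa}(n+m)^{O(1)}$.
\end{theorem}

We first remove the geometry from the problem.

\begin{definition}
A \emph{block} has a set $S$ of \emph{ports} and a relation $R\subseteq\{0,1\}^S$, of one of two kinds.
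\begin{itemize}
\item A \emph{matrix block} is given by a square $0/1$ matrix $B$ with row set $S$ and column set $W$. Its relation is the set of \emph{diagonals} $R(B)=\{(B[s,\mu(s)])_{s\in S} : \mu:S\to W \text{ is a bijection}\}$.
\item A \emph{degree block} is given by a nonempty subset of $\{0,\dots,|S|\}$ with no long gap. Its relation consists of the vectors whose number of ones is in this set.
\end{itemize}
A \emph{network} is a set of blocks together with disjoint pairs of ports, called \emph{wires}. An \emph{assignment} gives a bit to every port, with equal bits at the two ends of each wire. It is a \emph{solution} if its restriction to every block is in the relation of that block.
\end{definition}

\begin{theorem}\label{thm:network}
One can find a solution of a given network, or decide that it has none, in deterministic polynomial time.
\end{theorem}

\subparagraph*{Overview}
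We maintain an assignment that violates just one block, and only barely. We replace every block by a relaxation that has a gadget, and solve the relaxed network by Theorem~\ref{thm:factor}. If it has a solution, we move our assignment toward that solution. We either reach a true solution or get stuck at some block, whose relaxation we then discard.

The difficulty is to show that, in a network with no solution, every block has a relaxation that is never discarded, and that it belongs to a short list. The rest of the network realizes a delta-matroid $M$ on the ports of the block, and $M$ is disjoint from $R(B)$. As long as the violations of Hall's condition that we meet share a column, a bipartite matching gadget suffices. Otherwise $M$ is very restricted: it varies only on a set of ports where $B$ has one of two explicit forms.

\subsection{Holes and Moves}

A \emph{hole} of a relation $R$ is a point $p\notin R$ such that $p\oplus s\in R$ for some port $s$. Every such $s$ is an \emph{exit} of $p$. A relation $R'$ \emph{covers} $p$ if every point of $R'$ differs from $p$ on at least one exit of $p$. A \emph{relaxation} of $R$ is a relation $R'\supseteq R$ realized by a given gadget.

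A degree block is its own relaxation, and it covers all its holes. Indeed, suppose a hole has $k$ ones and a point of $R$ has more. Then $k+1$ is allowed, since $k-1$ or $k+1$ is allowed and there is no long gap. So every port where the hole has $0$ is an exit. The case of fewer ones is symmetric.

Now fix a matrix block with relation $R=R(B)$. We call its columns \emph{words} and its entries \emph{letters}. A word $w$ \emph{fits} port $s$ at $z$ if $B[s,w]=z_s$. A bijection $\mu$ \emph{realizes} $z$ if $\mu(s)$ fits $s$ for every $s$. For $U\subseteq W$, let $N_z(U)$ be the set of ports that some word of $U$ fits, and let
\[
\sigma_z(U)=|N_z(U)|-|U|.
\]
By Hall's theorem, $z\in R$ if and only if $\sigma_z\ge0$. We use the following standard facts (see \cite{LP86}).
\begin{itemize}
\item The function $\sigma_z$ is submodular. For disjoint $U,U'$ we have $\sigma_z(U\cup U')=\sigma_z(U)+\sigma_z(U')-|N_z(U)\cap N_z(U')|$.
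\item For $U\ne\emptyset$, flipping $z_s$ changes $\sigma_z(U)$ by $-1$ if all words of $U$ fit $s$, by $+1$ if none does, and by $0$ otherwise.
\item For $x\in R$, call $U$ \emph{tight} if $\sigma_x(U)=0$. Unions and intersections of tight sets are tight, and disjoint tight sets have disjoint neighborhoods. If $U$ is tight and $\mu$ realizes $x$, then $\mu(N_x(U))=U$.
\item At a hole $p$ we have $\sigma_p\ge-1$. The sets with $\sigma_p=-1$, called \emph{violators}, are closed under union and intersection. We write $Q(p)$ for the largest violator and $\src(p)$ for the smallest, which we call the \emph{source} of $p$. Both can be computed by bipartite matching.
\end{itemize}

For a word $w$, let $R^w$ be the set of points $z$ such that the ports with $z_s\ne B[s,w]$ can be given distinct words that fit them.

\begin{lemma}\label{lem:hole}
The exits of a hole $p$ are exactly the ports outside $N_p(Q(p))$. For every $w$, the relation $R^w$ is a relaxation of $R$, and it covers every hole $p$ with $w\in Q(p)$. In particular, $R$ covers all its holes.
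\end{lemma}

\begin{proof}
Let $Q=Q(p)$. Flipping an exit must increase $\sigma_p(Q)$, so exits lie outside $N_p(Q)$. Conversely, flip a port $s\notin N_p(Q)$. Every violator is contained in $Q$, so its value rises to $0$. Suppose that a set $U$ with $\sigma_p(U)=0$ drops to $-1$. Then all its words fit $s$ at $p$, so $U$ is disjoint from $Q$ and $\sigma_p(U\cup Q)\le-1$. This contradicts the maximality of $Q$. Hence $s$ is an exit.

Clearly $R\subseteq R^w$. For the gadget, join port $s$ to every word whose letter at $s$ differs from $B[s,w]$. Allow each word at most one edge. Give port $s$ one edge if $z_s\ne B[s,w]$ and none otherwise.

Finally, let $w\in Q$ and let $z$ agree with $p$ on all exits. There are $|W|-|Q|+1$ exits, and no word of $Q$ fits any of them at $z$. Thus $w$ fits none of them, and too few words remain to match them. So $z\notin R^w$.
\end{proof}

A \emph{variable} of a network is a wire or a port that is on no wire. A \emph{near-solution} is an assignment that violates exactly one block, and whose restriction to that block is a hole. A \emph{move} chooses an exit of this hole and flips its variable. Flipping the exit repairs the block, and then at most one more port is flipped. So a move leads to a solution or to another near-solution.

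For a block $c$, let $M_c$ be the set of restrictions to $c$ of the assignments that satisfy all blocks other than $c$. The network has a solution if and only if $M_c$ meets the relation of $c$. The next lemma is a case of the composition theorem of Bouchet and Cunningham \cite{BC95}.

\begin{lemma}\label{lem:rest}
If $M_c$ is nonempty, it is a delta-matroid.
\end{lemma}

\begin{proof}
Let $f$ and $g$ satisfy all blocks other than $c$ and differ at a port $s$ of $c$. Flip the variable of $s$ in $f$. While some block other than $c$ is violated, its value is a hole. Its relation covers this hole, so $f$ and $g$ differ on an exit, and we flip the variable of that exit. Every flip brings $f$ closer to $g$, so the process ends. A port of $c$ other than $s$ can change only in the last flip. This gives the required exchange.
\end{proof}

\subsection{Cores}

Complementing a row of $B$ complements one coordinate of $R$, and a gadget can undo this by a negation. To \emph{center at} a point $x\in R$ means to complement rows so that $x=0$. We then identify each point with the set of ports where it equals $1$, so $x$ becomes $\emptyset$.

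\begin{definition}
Center at $x\in R$ and let $\mu$ realize $x$. A \emph{core} at $x$ consists of a set $D$ of ports, disjoint sets of words $U_1,\dots,U_q$, and disjoint sets of ports $V_1,\dots,V_q\subseteq S\setminus D$, such that:
\begin{enumerate}
\item $\mu(V_j)\subseteq U_j$ for all $j$, and $\mu(D\cup V_1\cup\dots\cup V_q)=U_1\cup\dots\cup U_q$;
\item the words of $U_j$ coincide on $D$ and have letter $1$ at every port outside $D\cup V_j$.
\end{enumerate}
The words of $C=\mu(D)$ are the \emph{core words}. We write $R_0$ for the set of diagonals of the submatrix $B[D,C]$.
\end{definition}

\begin{lemma}\label{lem:core}
For any core, a set $Z\subseteq D$ is in $R$ if and only if it is in $R_0$. Given a gadget for $R_0$, one can build a relaxation of $R$ that covers every hole contained in $D$.
\end{lemma}

\begin{proof}
Consider the digraph on $S\setminus D$ with an arc $t\to t'$ whenever $\mu(t)$ has letter $0$ at $t'$. Let $Y(t)$ be the set of words $\mu(t')$ for all $t'$ reachable from $t$, including $t$ itself. No arc leaves $V_j$. Therefore:
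\begin{equation}\label{eq:closed}
\text{if a word of $U_j$ has letter $0$ at $t\notin D$, then $Y(t)\subseteq U_j$.}
\end{equation}
Say that $t\notin D$ can \emph{push} $s\in D$ \emph{away from} the letter $\beta$ if some word of $Y(t)$ has letter $\beta$ at $s$. Let $R'$ consist of the points $z$ for which there is $\tilde z\in R_0$ with the following property: the ports $s\in D$ with $\tilde z_s\ne z_s$ can be assigned distinct ports $t\notin D$, where $z_t=1$ and $t$ can push $s$ away from $z_s$.

\emph{A gadget for $R'$.} Join $t$ to $s$ by an up-edge if $t$ can push $s$ away from $0$, and by a down-edge if it can push $s$ away from $1$. At $t$, allow at most $z_t$ chosen edges. At $s$, require that $\tilde z_s$ equal $z_s$ plus the number of chosen up-edges minus the number of chosen down-edges. Here $\tilde z_s$ is an edge entering the gadget for $R_0$. If $\tilde z_s\ne z_s$, some chosen edge at $s$ has the right direction. So this gadget realizes $R'$.

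\emph{Containment.} Let $\nu$ realize $z\in R$. For $s\in D$, follow the permutation $\mu^{-1}\nu$ from $s$ until it returns to $D$. Let $t_1,\dots,t_h\notin D$ be the ports passed on the way. Put $c(s)=\nu(t_h)$, or $c(s)=\nu(s)$ if $h=0$. The sequences for different $s$ are disjoint, and $c$ is a bijection from $D$ to $C$. Let $\tilde z\in R_0$ be the diagonal of $c$.

Suppose $\tilde z_s\ne z_s$, so that $h\ge1$. For $i<h$ we have $\nu(t_i)=\mu(t_{i+1})$, so $t_{i+1}\to t_i$ is an arc whenever $z_{t_i}=0$. Suppose that $z$ is $0$ on all the $t_i$. Then $\nu(s)=\mu(t_1)\in Y(t_h)$, and $c(s)$ has letter $0$ at $t_h$. By \eqref{eq:closed}, $\nu(s)$ and $c(s)$ lie in the same $U_j$. They therefore agree at $s$, a contradiction. So there is a first $t_i$ with $z_{t_i}=1$. We have $\nu(s)\in Y(t_i)$, so $t_i$ can push $s$ away from $z_s$. This proves $R\subseteq R'$.

In particular, a set $Z\subseteq D$ that is in $R$ is in $R_0$. Conversely, a bijection realizing $Z$ in $B[D,C]$ extends by $\mu$. This proves the first claim.

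\emph{Covering.} Let $p\subseteq D$ be a hole of $R$. It has a neighbor in $R\subseteq R'$, and that neighbor allows at most one push. So $p$ is also a hole of $R_0$.

Let $s$ be an exit of $p$ in $R_0$, and hence in $R$. We claim that every $t$ that can push $s$ away from $p_s$ is an exit of $p$ in $R$. Let $c:D\to C$ realize $p\oplus s$. Take a simple path from $t$ to a port whose word $y$ has letter $p_s$ at $s$. Shift the words of $\mu$ one step along this path, move $y$ to $s$, and move $c(s)$ to $t$. Use $c$ on the rest of $D$ and $\mu$ elsewhere. The words $y$ and $c(s)$ differ at $s$, so \eqref{eq:closed} shows that $c(s)$ has letter $1$ at $t$. We have thus realized $p\cup\{t\}$, as claimed.

Now let $z\in R'$, with witness $\tilde z$. By Lemma~\ref{lem:hole} applied to $B[D,C]$, the point $\tilde z$ differs from $p$ on an exit $s$ of $p$ in $R_0$. Either $z_s\ne p_s$, or $s$ was pushed away from $p_s$ by a port $t$ with $z_t=1\ne p_t$. In both cases $z$ differs from $p$ on an exit.
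\end{proof}

We need two kinds of cores. The first exists at every $x\in R$. Let $D(x)=\{s: x\oplus s\notin R\}$. The \emph{sources of $x$} are the sets $\src(x\oplus s)$ with $s\in D(x)$.

\begin{lemma}\label{lem:polygon}
Center at $x\in R$, and let $\mu$ realize $x$. Let $U_1,\dots,U_q$ be the sources of $x$, let $D=D(x)$, and let $D_j=\{s\in D:\src(\{s\})=U_j\}$.
\begin{enumerate}
\item[(a)] The $U_j$ are minimal nonempty tight sets. They are disjoint and have disjoint neighborhoods, and $D_j$ is the set of ports where all words of $U_j$ have letter $0$. Together with $D$ and the sets $V_j=N_x(U_j)\setminus D_j$, they form a core, the \emph{polygon core} at $x$.
\item[(b)] A set $Z\subseteq D$ is in $R$ if and only if $|Z\cap D_j|\le|Z\setminus D_j|$ for all $j$. The relation $R_0$ has a gadget.
\item[(c)] For $i\ne j$, the \emph{face} of $U_i$ and $U_j$ is $\{Z\subseteq D_i\cup D_j:|Z\cap D_i|=|Z\cap D_j|\}$. Every $Z$ on this face is in $R$ and has $U_i$ and $U_j$ among its sources. Computed at $Z$ instead of $x$, the set $D_i$ becomes $(D_i\setminus Z)\cup(D_j\cap Z)$, while $D_i\cup D_j$ and the face stay the same.
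\item[(d)] For each $t\notin D$, there is at most one $Z\subseteq D$ with $Z\in R$ and $Z\cup\{t\}\notin R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The violators of $\{s\}$ are the nonempty tight sets whose words all have letter $0$ at $s$. This property passes to nonempty tight subsets, so each source is a minimal nonempty tight set. Conversely, a minimal nonempty tight set is the source of $\{s\}$ for every port $s$ where all its words have letter $0$. Distinct minimal nonempty tight sets are disjoint, and hence have disjoint neighborhoods. The conditions for a core follow, since $\mu(N_x(U_j))=U_j$ and the words of $U_j$ have letter $1$ outside $N_x(U_j)$.

(b) In $B[D,C]$, the words of $\mu(D_j)$ have letter $0$ on $D_j$ and letter $1$ elsewhere. A set of words that meets at least two of these groups always has in its neighborhood the sets $D_j$ of all groups it meets. So it satisfies Hall's condition. For a single group, Hall's condition is the stated inequality. Now apply Lemma~\ref{lem:core}.

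For the gadget, take $|D|$ hub vertices, each allowed any degree except $1$. For each $j$, take a vertex joined to every hub by one edge, and require it to choose exactly $d_j=|Z\cap D_j|$ of these edges. Any valid choice satisfies the inequalities. Conversely, suppose they hold and $h=\max_j d_j>0$. List the elements of $Z$ group by group and deal them cyclically to $h$ hubs. No hub receives two from the same group. Each hub receives at least two, since $|Z|\ge2h$.

(c) For a nonempty $U\subseteq U_i$, flipping $Z$ removes $Z\cap D_i$ from the neighborhood of $U$ and adds $Z\cap D_j$. So $U_i$ is still a minimal nonempty tight set. The ports that all its words now fit are $(D_i\setminus Z)\cup(D_j\cap Z)$, and there are $|D_i|\ge1$ of them. The face consists of the points that agree with $x$ outside $D_i\cup D_j$ and agree with $U_i$ on exactly $|D_i|$ ports of $D_i\cup D_j$. This description is the same at $Z$.

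(d) We show that $\mu(t)$ fits no port of $D$ at such a $Z$, which determines $Z$. Let $\nu$ realize $Z$ and agree with $\mu$ outside $D$. Let $A$ be a violator of $Z\cup\{t\}$. It is tight at $Z$ and its words have letter $0$ at $t$, so $\mu(t)=\nu(t)\in A$. If $\mu(t)$ fits some $s\in D$, then the core word $\nu(s)$ is also in $A$. Hence $A'=A\cap U_j$ is nonempty for some $j$. Submodularity gives $\sigma_Z(A')\le\sigma_Z(U_j)$. The words of $U_j$ coincide on $D$, so flipping $Z$ changes both sides by the same amount. Thus $\sigma_x(A')\le\sigma_x(U_j)=0$. But then $A'$ is a violator of $\{t\}$, contradicting $t\notin D$.
\end{proof}

A \emph{square} is a set of four holes
\[
\Sigma=\{p,\ p\oplus\{a,b\},\ p\oplus\{t,u\},\ p\oplus\{a,b,t,u\}\},
\]
where $a,b,t,u$ are distinct ports, each of which is an exit of all four holes. Let $T=\{a,b,t,u\}$. After centering at $x=p\oplus a$, the square is $\{\{a\},\{b\},\{a,t,u\},\{b,t,u\}\}$. It is closed under complementation in $T$.

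\begin{lemma}\label{lem:square}
In this situation there is a core at $x$ with $D=T$, the \emph{square core}. It has four groups $U_j$, each containing one core word, and the restrictions of the core words to $T$ are the four members of $\Sigma$. Its relation $R_0$ is $2^T\setminus\Sigma$, which has a gadget.
\end{lemma}

\begin{proof}
For $p\in\Sigma$, let $U_p=\src(p)$ and $V_p=N_p(U_p)$. Every port of $T$ is an exit, so $V_p\cap T=\emptyset$. That is, all words of $U_p$ equal the complement of $p$ on $T$. In particular the four sets $U_p$ are disjoint. Their words have letter $1$ outside $T\cup V_p$, and $|V_p|=|U_p|-1$.

Hall's condition at $x$ for $\bigcup_pU_p$ gives $4+|\bigcup_pV_p|\ge4+\sum_p|V_p|$. So the $V_p$ are disjoint and $\bigcup_pU_p$ is tight, with neighborhood $T\cup\bigcup_pV_p$. Among the words of this union, only those of $U_p$ can have letter $0$ on $V_p$. Hence $\mu(V_p)\subseteq U_p$, and $\mu(T)$ contains one word of each $U_p$.

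Any two core words differ on at least two ports of $T$, and any three are non-constant on all four. So Hall's condition in $B[T,C]$ can fail only for a single word, which gives $R_0=2^T\setminus\Sigma$. This relation says ``$z_a=z_b$ or $z_t\ne z_u$''. To realize it, take a vertex on $z_a,z_b,e$ with allowed degrees $\{1,3\}$, a vertex on $z_t,z_u,e'$ with allowed degrees $\{0,2\}$, and a vertex on $e,e'$ with allowed degrees $\{1,2\}$.
\end{proof}

\subsection{Delta-Matroids That Avoid All Diagonals}

Throughout this subsection, $M$ is a delta-matroid on $S$ with $M\cap R=\emptyset$. A \emph{switch} is a triple $(x;a,b)$ such that $x\in R$, both $x\oplus a$ and $x\oplus b$ are in $M$, and these two holes have different sources. We call $x$ its \emph{center}.

\begin{theorem}\label{thm:structure}
Let $(x;a,b)$ be a switch. Then one of the following holds.
\begin{enumerate}
\item There is $x^*\in R$, at Hamming distance at most $2$ from $x$, such that every point of $M$ agrees with $x^*$ outside $D(x^*)$.
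\item $M$ is a square $\{x\oplus a,\ x\oplus b,\ x\oplus\{a,t,u\},\ x\oplus\{b,t,u\}\}$, for some ports $t,u$.
\end{enumerate}
\end{theorem}

We need two lemmas for the proof. The first says that a square cannot be extended.

\begin{lemma}\label{lem:rigid}
If $M$ contains a square $\Sigma$, then $M=\Sigma$.
\end{lemma}

\begin{proof}
Use the square core. Since $2^T\setminus\Sigma\subseteq R$, it suffices to show that $\var(M)\subseteq T$. Suppose $v\in\var(M)\setminus T$ and let $y=\mu(v)$. Call a core word \emph{bad for $v$} if it has letter $0$ at $v$. At most one core word is bad for $v$, and by \eqref{eq:closed} it coincides with $y$ on $T$. In each case below we realize a point of $M$, which is a contradiction. Words that we do not mention stay where $\mu$ puts them.

\emph{Case 1: some point of $M$ has $v$ as its only element outside $T$.} Choose $p\in\Sigma$ agreeing with $y$ on as many ports of $T$ as possible. There are at least two such ports, since $\Sigma$ is closed under complementation. Exchanging from $p$ at $v$ gives $Z\cup\{v\}\in M$, where $Z=p$ or $Z=p\oplus s$ for some $s\in T$.

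If $Z=p$, take $r\in T$ where $y$ agrees with $p$, and realize $p\oplus r$ with the core words. The word at $r$ differs from $y$ at $r$, so it is not bad. Swapping it with $y$ realizes $p\cup\{v\}$.

If $Z=p\oplus s$, realize $Z$ with the core words. The word $y$ fits at least one port of $T$ at $Z$. If a bad word exists, then the restriction of $y$ to $T$ is in $\Sigma$ and equals $p$, so $y$ fits three ports. Either way, $y$ fits a port whose word is not bad. Swapping that word with $y$ realizes $Z\cup\{v\}$.

\emph{Case 2: there is no such point.} Exchanging from one member of $\Sigma$ at $v$ adds $v$ together with another port $v'\notin T$. Exchanging from each $p\in\Sigma$ toward the resulting point at $v$ shows that $p\cup\{v,v'\}\in M$ for all $p\in\Sigma$. Let $y'=\mu(v')$.

Suppose first that one core word $c$ is bad for both $v$ and $v'$. Then $y$, $y'$ and $c$ all equal the same $p\in\Sigma$ on $T$. Another core word agrees with $p$ on two ports; put it on one of them. Fill the rest of $T$ with $y,y',c$, and put the last two core words on $v$ and $v'$. This realizes $p\cup\{v,v'\}$.

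Otherwise, any two core words can be put on $v$ and $v'$, in some order, so that both show letter $1$. At least two members of $\Sigma$ agree with $y$ on at least two ports. Choose one, $p$, that is not the complement of $y'$ on $T$. Then there are distinct $r,r'\in T$ such that $y$ fits $r$ and $y'$ fits $r'$ at $p$. Realize $p\oplus r$ with the core words, move the words at $r,r'$ to $v,v'$, and put $y,y'$ on $r,r'$. This realizes $p\cup\{v,v'\}$.
\end{proof}

The second lemma explains every other port on which $M$ varies.

\begin{lemma}\label{lem:third}
Suppose that $M$ contains no square. Let $(x;a,b)$ be a switch with sources $U_1,U_2$, and let $t\in\var(M)\setminus(D_1\cup D_2)$. Then there is a point $x^*$ on the face of $U_1$ and $U_2$, at distance at most $2$ from $x$, with $t\in D(x^*)$.

Moreover, the source $U_3=\src(x^*\oplus t)$ differs from $U_1$ and $U_2$. For some $i\in\{1,2\}$ there is a switch with sources $U_i,U_3$ whose center lies on the face of $U_i$ and $U_3$ at $x^*$.
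\end{lemma}

\begin{proof}
Center at $x$, with $a\in D_1$ and $b\in D_2$, and write $\sigma=\sigma_x$ and $N=N_x$. Once we have $x^*$, the inequality $U_3\ne U_1,U_2$ follows from Lemma~\ref{lem:polygon}(c), since $t\notin D_1\cup D_2$. The point $\{a,b\}$ is on the face, and it is the center of a switch with the same two holes. We may therefore swap the roles of $\emptyset$ and $\{a,b\}$.

Let $Q_1=Q(\{a\})$ and $Q_2=Q(\{b\})$. Both are tight at $x$. If they intersected, their intersection would be a tight set with letter $0$ at both $a$ and $b$. It would be a violator of $\{b\}$ and would contain $U_2$, whose words have letter $1$ at $a$. Hence $Q_1,Q_2$ are disjoint, and so are $N(Q_1),N(Q_2)$. By Lemma~\ref{lem:hole}:
\begin{equation}\label{eq:exit}
\text{a port that is not an exit of $\{a\}$ lies in $N(Q_1)$ and is an exit of $\{b\}$.}
\end{equation}

\emph{Case 1: $Z\cup\{t\}\in M$ for some $Z\subseteq\{a,b\}$.} Suppose we cannot take $Z=\emptyset$ or $Z=\{a,b\}$. Say $\{a,t\}\in M$. Exchanging toward $\{b\}$ at $b$ gives one of $\{a,b,t\}$, $\{a,b\}$, $\{b,t\}$. The first is excluded and the second is in $R$. So both $\{a,t\}$ and $\{b,t\}$ are in $M$, contradicting \eqref{eq:exit}. Hence we can take $Z\in\{\emptyset,\{a,b\}\}$. Set $x^*=Z$. The required switch is $(Z;t,a)$.

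From now on Case 1 does not apply. Exchanging from $\{a\}$ at $t$ gives $\{a,t,u\}\in M$ for some $u\notin\{a,b,t\}$. Exchanging from $\{b\}$ toward this point at $t$ gives $\{b,t,u\}\in M$.

\emph{Case 2: $u\in D_1\cup D_2$.} Say $u\in D_1$. Then $x^*=\{b,u\}$ is on the face, and $x^*\oplus t\in M$. As $x^*\oplus u=\{b\}$ has source $U_2$, the required switch is $(x^*;t,u)$.

\emph{Case 3: $u\notin D_1\cup D_2$, and $t$ or $u$ is in $D(\emptyset)\cup D(\{a,b\})$.} By the symmetry above, assume that one of them, $v$, is in $D=D(\emptyset)$. Let $v'$ be the other. Then $v\in D_3$ for a third source $U_3$. By Lemma~\ref{lem:polygon}(b), both $\{a,v\}$ and $\{b,v\}$ are in $R$, and both leave $R$ when $v'$ is added. So $v'\in D$ by Lemma~\ref{lem:polygon}(d). As $\{a,v,v'\}\notin R$ and $v'\notin D_1$, part (b) forces $v'\in D_3$.

Thus $t,u\in D_3$, and we set $x^*=\emptyset$. The point $\{a,t\}$ is on the face of $U_1$ and $U_3$. By Lemma~\ref{lem:polygon}(c), its neighbors $\{a\}$ and $\{a,t,u\}$ have sources $U_1$ and $U_3$. So $(\{a,t\};t,u)$ is the required switch.

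\emph{Case 4: the points $\{t\},\{u\},\{a,b,t\},\{a,b,u\}$ are all in $R$.} We show that all even subsets of $\{a,b,t,u\}$ are in $R$. Then $\{a\},\{b\},\{a,t,u\},\{b,t,u\}$ form a square in $M$, so this case does not occur. We already know that $\emptyset$ and $\{a,b\}$ are in $R$.

Suppose $\{a,t\}\notin R$. It is a hole, as $\{t\}\in R$. Neither $t$ nor $u$ is one of its exits. Since $R$ covers it, $\{a,u\}\notin R$ too. By \eqref{eq:exit}, we have $t,u\in N(Q_1)$, and $\{b,t\},\{b,u\}\in R$.

Let $A$ be a violator of the hole $\{b,t,u\}$. Since $t$ and $u$ are exits, the words of $A$ have letter $0$ at $t$ and $u$. Hence $\sigma(A)$ equals $0$, $1$ or $2$, according to whether their letters at $b$ are all $1$, mixed, or all $0$. The words of $U_2$ have letter $1$ at $t$, so $A\cap U_2=\emptyset$. Let $A^+=A\cup U_2$. Counting the common neighbor $b$ when there is one, we get $\sigma(A^+)\le1$. Moreover $\sigma(A^+)=0$ if some word of $A$ has letter $1$ at $b$.

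If $A\cap Q_1=\emptyset$, then $A^+$ and $Q_1$ are disjoint and have the common neighbors $t,u$. This gives $\sigma(A^+\cup Q_1)\le-1$, which is impossible. So $A$ meets $Q_1$, whose words have letter $1$ at $b$. Then $A^+$ is tight, and so is $A^+\cap Q_1=A\cap Q_1$. This nonempty set has letter $0$ at $t$, contradicting $\{t\}\in R$. Therefore $\{a,t\}\in R$. By symmetry, $\{a,u\},\{b,t\},\{b,u\}\in R$.

Finally suppose $\{t,u\}\notin R$, and let $A=Q(\{t,u\})$. Its words have letter $0$ at $t$ and $u$, and $\sigma(A)=1$. Neither $a$ nor $b$ is an exit, so $a,b\in N(A)$ by Lemma~\ref{lem:hole}. The port $t$ is an exit of both $\{a\}$ and $\{b\}$, so $U_1$ and $U_2$ have letter $1$ at $t$ and are disjoint from $A$. Hence $\sigma(A\cup U_1\cup U_2)\le1-2<0$, which is impossible. So $\{t,u\}\in R$. Swapping the roles of $\emptyset$ and $\{a,b\}$ gives $\{a,b,t,u\}\in R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
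If $M$ contains a square, it equals that square by Lemma~\ref{lem:rigid}. The points $x\oplus a$ and $x\oplus b$ are two of its members at distance $2$, so the second outcome holds.

Assume that $M$ contains no square. Outside $\var(M)$, all points of $M$ agree with $x$. If $\var(M)\subseteq D_1\cup D_2$, take $x^*=x$. Otherwise, apply Lemma~\ref{lem:third} to some $t\in\var(M)\setminus(D_1\cup D_2)$. We obtain $x^*$, a source $U_3$, and a second switch, say with sources $U_1,U_3$. The points $x$ and $x^*$ differ only inside $D_1\cup D_2\subseteq D(x^*)$. It therefore suffices to prove that $\var(M)\subseteq D(x^*)$.

Center at $x^*$ and compute the sets $D_j$ there. Suppose $t'\in\var(M)\setminus D(x^*)$. Apply Lemma~\ref{lem:third} to $t'$ with each of the two switches. We obtain a point $Z$ on the face of $U_1,U_2$ and a point $Z'$ on the face of $U_1,U_3$, such that neither $Z\cup\{t'\}$ nor $Z'\cup\{t'\}$ is in $R$. By Lemma~\ref{lem:polygon}(d), $Z=Z'$. Also $Z\ne\emptyset$, because $t'\notin D(x^*)$. So $Z$ meets $D_2$, whereas $Z'\subseteq D_1\cup D_3$. This is a contradiction.
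\end{proof}

\subsection{The Algorithm}

\begin{lemma}\label{lem:decide}
Given a network and a near-solution $f$, one can decide in polynomial time whether the network has a solution.
\end{lemma}

\begin{proof}
Every block keeps a list of relaxations, and the first one on the list is \emph{active}. The list of a degree block contains only its own relation. The list of a matrix block initially contains the relations $R^w$ for all words $w$. We repeat the following round.
\begin{enumerate}
\item Replace every block by its active relaxation and apply Theorem~\ref{thm:factor}. Dangling edges that are on no wire are left unconstrained. If the relaxed network has no solution, answer \textsc{no}. Otherwise let $g$ be a solution of it.
\item While $f$ differs from $g$ on an exit of its hole, make the corresponding move. If $f$ becomes a solution, answer \textsc{yes}.
\item Now $f$ has a hole in some block $c$, and $g$ agrees with it on all exits. So the active relaxation of $c$ does not cover this hole. Discard that relaxation.
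\end{enumerate}
Every move brings $f$ closer to $g$, so a round takes polynomial time. Step 3 never applies to a degree block. The assignment $f$ is kept from one round to the next.

Let $p_1,p_2,\dots$ be the holes that $f$ has had in a matrix block $c$ so far. They all belong to $M_c$. Consecutive holes have a common neighbor in $R$, namely the point obtained by flipping the chosen exit. If all the $p_i$ have the same source, then by Lemma~\ref{lem:hole} the relation $R^w$ covers them all, for any $w$ in that source. So when the initial list of $c$ runs out, there are two consecutive holes $x\oplus a$ and $x\oplus b$, with $x\in R$, that have different sources. We then refill the list, once, with the relaxations that Lemma~\ref{lem:core} gives for the following cores:
\begin{itemize}
\item the polygon core at $x^*$, for every $x^*\in R$ within distance $2$ of $x$;
\item the square core, for every $t,u$ such that $x\oplus a$, $x\oplus b$, $x\oplus\{a,t,u\}$, $x\oplus\{b,t,u\}$ form a square.
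\end{itemize}
If this second list also runs out, we answer \textsc{yes}.

A block with $k$ ports has $O(k^2)$ relaxations in total, so the number of rounds is polynomial. The answers in steps 1 and 2 are clearly correct. To justify the last answer, suppose that the network has no solution. Then $M_c$ is disjoint from $R$, it is a delta-matroid by Lemma~\ref{lem:rest}, and $(x;a,b)$ is a switch. By Theorem~\ref{thm:structure} and Lemma~\ref{lem:core}, some relaxation on the second list covers every hole in $M_c$. It is never discarded, so the list does not run out.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:network}]
First we turn Lemma~\ref{lem:decide} into a search algorithm. To \emph{pin} a variable, remove its wire if it has one, and wire each of its ports to a $1\times1$ matrix block holding the current value in $f$. The near-solution $f$ extends to the pinned network.

Suppose the network has a solution. Try to pin the variables one at a time, and keep a pin if the network still has a solution. At the end, a solution exists, and it must differ from $f$ on every variable that we failed to pin. This determines it.

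Now start from the given blocks with no wires, and choose any point of each relation. Add the wires one at a time. If the current solution disagrees on the new wire, flip one of its ends. This gives a solution or a near-solution of the larger network. In the latter case we find a solution as above, or learn that none exists.
\end{proof}

It remains to return to crosswords.

\begin{proof}[Proof of Theorem~\ref{thm:binary}]
Take a vertex cover of size $\kappa$ of the components with at least three vertices. Try all valid ways of filling its slots or leaving them empty, of which there are at most $(m+1)^\kappa$. Delete the words used. Every remaining slot either belongs to a cross or meets only slots of the cover. Call slots of the second kind \emph{single}.

For each length, form a matrix whose columns are the remaining words of that length and whose rows are the remaining slots of that length. For a slot of a cross, the entry is the letter that the word would put in the shared cell. For a single slot, the entry is $1$ exactly if the word agrees with the letters already written. Wire together the two rows of each cross, and wire the row of each single slot to a $1\times1$ block with entry $1$. Call these wires \emph{soft}.

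We make each matrix square. If it has more words than slots, add unwired rows of zeros. If it has $\beta$ more slots than words, add $\beta$ \emph{blanks}. A blank consists of two new columns, one with $0$ and one with $1$ in all slot rows, and one new row. The new row has $1$ exactly in these two columns, and it is wired to a $1\times1$ block with entry $1$. Thus exactly one of the two columns goes to a slot, where it can show either letter.

Let $k$ be the least number of soft wires that must be violated when all other wires are respected. We claim that the least number of empty remaining slots is $k$ plus the total number of blanks. Given a choice of diagonals, empty the slots that hold blanks, and one slot of each violated soft wire. This yields a filling. Conversely, given a filling, put all blanks in empty slots and put unused words in the other empty slots. Choose the letters of the blanks last, so as to satisfy their wires. Each newly placed word violates at most one soft wire.

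To compute $k$, replace each soft wire by a degree block with three ports and allowed set $\{0,2\}$. Two of its ports are wired to the ends of the soft wire, so the third is $1$ exactly when those ends differ. Wire all third ports to one degree block with allowed set $\{0,\dots,k\}$. Apply Theorem~\ref{thm:network} for increasing $k$, and recover the words from the diagonals by bipartite matching.
\end{proof}

\section{When the Grid Graph Belongs to a Hereditary Class}\label{sec:hereditary}

We now show that the algorithm cannot be extended to any further hereditary class, unless $\mathrm{P}=\mathrm{NP}$. Let $tK_2$ be a matching with $t$ edges, and let $tP_3$ be the disjoint union of $t$ paths on three vertices. The \emph{spider} $S_t$ is the star with $t$ edges, each subdivided once. We use one hardness result of Gourv\`es et al.

\begin{theorem}[\cite{GHLM21}]\label{thm:ternary}
\CPD{} without word reuse is NP-hard over three letters, even when the grid graph is a matching.
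\end{theorem}

For two letters we need three families. Hardness on complete bipartite graphs is already implicit in \cite{GHLM21}, and we include the short argument.

\begin{lemma}\label{lem:hard}
\CPD{} without word reuse is NP-hard over two letters on each of the following families of grid graphs: the graphs $tP_3$, the spiders $S_t$, and the complete bipartite graphs.
\end{lemma}

\begin{proof}
We reduce from \textsc{3-SAT}. Assume that every clause has three distinct variables and that every variable occurs at least twice. Let $r$ be the total number of occurrences.

\emph{Paths and spiders.} Suppose $x_i$ has $r_i$ occurrences, numbered cyclically $1,\dots,r_i$. For occurrence $k$, create a horizontal slot $H_{i,k}$ of length $4r+i$. Call position $4k-3$ the \emph{pin position} of this occurrence, and position $4k-1$ its \emph{value position}. Place the horizontal slots on rows that are $7r$ apart. If the occurrence is in clause $j$, attach a vertical \emph{leaf} slot of length $j+2$, whose first cell is the value position of $H_{i,k}$.

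We force the letter $1$ into the pin position of every $H_{i,k}$, in one of two ways.
\begin{itemize}
\item Start a separate vertical slot at each pin position, using the lengths $5r+1,\dots,6r$. The grid graph is $rP_3$.
\item Shift the horizontal slots so that all pin positions lie in one column, and pass one vertical slot through all of them. The grid graph is $S_r$.
\end{itemize}
In both cases each new slot has a length of its own, and the only word of that length consists of ones.

For variable $x_i$, the dictionary has words $d_{i,1},\dots,d_{i,r_i}$ of length $4r+i$. The word $d_{i,k}$ has $1$ at the pin positions of occurrences $k$ and $k-1$. At the value position of occurrence $k$, it has the value of that literal when $x_i$ is false. At the value position of occurrence $k-1$, it has the value of that literal when $x_i$ is true. All its other letters are $0$. These words are distinct. For clause $j$, the dictionary has five distinct words of length $j+2$, of which three start with $1$ and two start with $0$.

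Because of its pin, $H_{i,k}$ can receive only $d_{i,k}$ or $d_{i,k+1}$. Words cannot be reused, so either every $H_{i,k}$ receives $d_{i,k}$, or every $H_{i,k}$ receives $d_{i,k+1}$. These two options write the values of the literals, for $x_i$ false and for $x_i$ true respectively, into the first cells of the leaves. The three leaves of a clause can be filled exactly when these cells are not all $0$. Hence the grid can be completed if and only if the formula is satisfiable.

\emph{Complete bipartite graphs.} Give $x_i$ a horizontal slot in row $2i-1$, and give clause $j$ a vertical slot in column $2j-1$. All slots have distinct lengths, and every horizontal slot crosses every vertical slot. Variable $x_i$ has two words: the zero word, and the word with ones exactly in the columns of the clauses containing $x_i$. Clause $j$ has one word for each satisfying assignment of its three variables. This word has their values in their rows and $0$ elsewhere. Complete fillings correspond to satisfying assignments.
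\end{proof}

These families are unavoidable. The first half of the next lemma is a standard application of Ramsey's theorem.

\begin{lemma}\label{lem:ramsey}
For every $t$ there is $N$ such that the following holds for every bipartite graph $G$. If $\tau(G)\ge N$, then $G$ has an induced $K_{t,t}$ or $tK_2$. If $\kappa(G)\ge N$, then $G$ has an induced $K_{t,t}$, $tP_3$ or $S_t$.
\end{lemma}

\begin{proof}
By K\H{o}nig's theorem, $G$ has a matching of $N$ edges $a_ib_i$. For the second statement, take it inside the components with at least three vertices. Each edge then has a neighbor $c_i$ outside it, and we name its ends so that $c_i$ is adjacent to $b_i$. In both statements we may assume, after discarding at most half of the edges, that all the $b_i$ are on the same side.

Color each pair $i<j$ by which of $a_ib_j$ and $a_jb_i$ are edges, and pass to a large monochromatic set. If one of these edges is present, the first $t$ and the last $t$ indices give an induced $K_{t,t}$. Otherwise the matching is induced, which proves the first statement.

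In the latter case no $c_i$ equals any $a_j$. Color the pairs again, by which of $c_ib_j$ and $c_jb_i$ are edges, and pass to a monochromatic set of size $t$. If one of these edges is present, then the first or the last $c_i$ is adjacent to all the $b_j$, and we obtain an induced $S_t$. Otherwise the $c_i$ are distinct, and the paths $a_ib_ic_i$ form an induced $tP_3$.
\end{proof}

We can now prove the dichotomy.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\ell=2$ and $\kappa$ is bounded, apply Theorem~\ref{thm:binary}. If $\tau$ is bounded, proceed as in \cite{GHLM21}: try all ways of filling the slots of a minimum vertex cover, or leaving them empty, and fill the other slots by maximum bipartite matching.

In the remaining cases, Lemma~\ref{lem:ramsey} applies for every $t$, so one of its outcomes occurs for infinitely many $t$. The class $\G$ is hereditary, so it contains the whole corresponding family. If $\ell=2$, it contains all complete bipartite graphs, all graphs $tP_3$, or all spiders, and we apply Lemma~\ref{lem:hard}. If $\ell\ge3$, it contains all complete bipartite graphs or all matchings, and we apply Lemma~\ref{lem:hard} or Theorem~\ref{thm:ternary}.
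\end{proof}

\section{Conclusion}

We showed that disjoint binary crosses can be filled in polynomial time. Together with grids of bounded vertex cover number, they account for all hereditary classes on which crosswords without word reuse are tractable, assuming $\mathrm{P}\ne\mathrm{NP}$.

Our classification concerns polynomial time only. It does not improve the exponential-time bounds for general grids, and in particular we do not know whether $n$ slots can be handled in time $2^{n^{2-\varepsilon}}m^{O(1)}$. Several other questions remain. Can the total letter weight, which is the objective studied in \cite{GHLM21}, be maximized in polynomial time on binary crosses? Does Theorem~\ref{thm:network} extend to blocks whose columns must form an independent set of a linear matroid? Finally, which hereditary classes are tractable when words may be reused without limit?

\end{document}
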